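\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\essosc}{ess\,osc}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[A short proof of continuity for double-phase equations]
{A short proof of the continuity estimate for degenerate parabolic
double-phase equations with Kato-class data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Qifan Li's continuity estimate for
bounded weak solutions of degenerate parabolic double-phase equations with data
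in nonlinear Kato classes. The proof uses one energy inequality and one De
Giorgi-type lemma, and it does not separate the phases. It also covers $p=2$.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with bounded weak solutions of equations modelled on
\begin{equation}\label{model}
\partial_tu-\operatorname{div}\big(|Du|^{p-2}Du+a(x,t)|Du|^{q-2}Du\big)=f(x),
\end{equation}
where $0\le a\in C^{\alpha,\alpha/2}$ and $2\le p\le q\le p+\alpha$. The
restriction on $q$ comes from the elliptic theory of bounded minimizers
\cite{BCM,CM}; for elliptic equations with measure data see \cite{Ba}. When
$f=0$, continuity of solutions of \eqref{model} was studied by Buryachenko and
Skrypnik \cite{BS} and by Kim, Moring and S\"arki\"o \cite{KMS}. When $a=0$,
Liskevich and Skrypnik \cite{LS} proved continuity for data in Kato classes.
Li \cite[Theorem 2.4]{Li} treated both features together. For $2<p<n$, that
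theorem bounds the oscillation of a solution by nonlinear potentials of the data.

The only proof of this theorem known to us is the one in \cite{Li}. It follows
the two alternatives of DiBenedetto \cite{Di}, with two logarithmic propagation
lemmas, a measure shrinking lemma and three De Giorgi-type lemmas. Each of the
last three is a Kilpel\"ainen--Mal\'y iteration with implicitly defined levels,
which branches according to the phase and to whether $q<n$. We reprove the
theorem with three lemmas in all, by making the following changes.

First, the levels of the iteration are written down in advance. In
\cite{KM,LSS,Li}, the gaps $d_j$ between the levels are defined through the
solution, and one then proves an inequality of the type
$d_{j+1}\le\frac12d_j+(\text{data})$. We take the corresponding equality as the
definition. Consecutive gaps, and hence consecutive cylinders, are then
comparable, and the iteration becomes
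$Y_{j+1}\le\gamma(Y_j+\chi)^{1+1/n}$.

Second, our energy inequality contains only the first power of the gradient.
The coefficient $a$ can therefore be frozen once, whatever the phase, and the
Sobolev inequality in $W^{1,1}$ serves for all $p$ and $q$.

Third, we replace the two alternatives by a symmetric choice on one time slice.
At a suitable time, the solution stays away from its infimum, or from its
supremum, on nearly all of a ball. After a fraction $\delta$ of the intrinsic
time, the exceptional set has relative measure $O(\delta^{n+1})$. It is thus
still small in balls that are smaller by the factor $\delta$, and there the De
Giorgi-type lemma applies.

Several ingredients are borrowed. Intrinsic scaling is due to DiBenedetto
\cite{Di}, and our cylinders are those of \cite{KMS,Li}. The bounded test
function and the iteration towards a point come from Kilpel\"ainen and Mal\'y
\cite{KM}, in the parabolic form of \cite{LS,LSS}. Energy inequalities that are
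linear in the gradient underlie the $\mathcal B_1$ classes of Skrypnik and
Voitovych \cite{SV}. Applying Poincar\'e's inequality to a logarithm is Moser's
idea \cite{Mo}. Closing an estimate with a high power of the cutoff function is
a familiar device, used for instance in \cite{HP}. For equations of $p$-Laplace
type, other approaches to H\"older continuity are given in \cite{GSV} and, for the
model equation with bounded forcing, in \cite{HLZ}. No regularity result from
these works is used below. We rely only on Steklov averaging, Lebesgue's
differentiation theorem, and the Sobolev and Poincar\'e inequalities on a ball.

Section 2 states the theorem, and Section 3 contains the energy inequality. The
De Giorgi-type lemma is proved in Section 4 and the reduction of the oscillation
in Section 5. Section 6 completes the proof.

\section{Statement of the main result}

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be bounded and open, and let
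$\Omega_T=\Omega\times(0,T)$. For $z_0=(x_0,t_0)$ we write
$Q_{r,\theta}(z_0)=B_r(x_0)\times(t_0-\theta,t_0)$, omitting the centre when it
is the origin. We study the equation
\begin{equation}\label{eq}
\partial_tu-\operatorname{div}A(x,t,u,Du)=f\qquad\text{in }\Omega_T,
\end{equation}
where $A$ is measurable and
\begin{equation}\label{structure}
\begin{cases}
A(x,t,u,P)\cdot P\ge C_0\big(|P|^p+a(x,t)|P|^q\big),\\
|A(x,t,u,P)|\le C_1\big(|P|^{p-1}+a(x,t)|P|^{q-1}\big)+g
\end{cases}
\end{equation}
with $C_0,C_1>0$. The functions $f$ and $g\ge0$ depend only on $x$ and are
extended by zero outside $\Omega$. The coefficient $a\ge0$ satisfies
\[
|a(x,t)-a(y,s)|\le[a]_\alpha\big(|x-y|^\alpha+|t-s|^{\alpha/2}\big).
\]

\begin{definition}
A function $u\in C_{\loc}(0,T;L^2_{\loc}(\Omega))\cap
L^q_{\loc}(0,T;W^{1,q}_{\loc}(\Omega))$ is a weak solution of \eqref{eq} if
\[
\int_Uu\varphi\dd x\Big|_{t_1}^{t_2}
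+\int_{t_1}^{t_2}\!\!\int_U\big(-u\partial_t\varphi+A(x,t,u,Du)\cdot D\varphi\big)\dd x\dd t
=\int_{t_1}^{t_2}\!\!\int_Uf\varphi\dd x\dd t
\]
for all open $U\Subset\Omega$, all $0<t_1<t_2<T$, and all bounded
$\varphi\in W^{1,2}(t_1,t_2;L^2(U))\cap L^q(t_1,t_2;W^{1,q}_0(U))$.
\end{definition}

Time slices always refer to the representative that is continuous with values
in $L^2_{\loc}$. As in \cite{Li}, we assume that
$\|u\|_\infty=\esssup_{\Omega_T}|u|$ is finite; for a locally bounded solution
this is arranged by shrinking $\Omega_T$. We put
\[
M=1+2\|u\|_\infty.
\]
The \emph{data} are $n,p,q,C_0,C_1,[a]_\alpha$ and $\|u\|_\infty$. The letter
$\gamma$ denotes positive constants that depend only on the data. For $s>1$ let
\begin{align*}
F_s(R)&=\sup_{x\in\Omega}\int_0^R
\Big(r^{s-n}\int_{B_r(x)}|f|\dd y\Big)^{\frac1{s-1}}\frac{\dd r}r,\\
G_s(R)&=\sup_{x\in\Omega}\int_0^R
\Big(r^{s-n}\int_{B_r(x)}g^{\frac s{s-1}}\dd y\Big)^{\frac1s}\frac{\dd r}r.
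\end{align*}

\begin{definition}
We write $f\in K_s$ if $F_s(R)\to0$ as $R\to0$, and $g\in\tilde K_s$ if
$G_s(R)\to0$ as $R\to0$.
\end{definition}

These conditions imply $f\in L^1_{\loc}(\Omega)$ and
$g\in L^{s/(s-1)}_{\loc}(\Omega)$.

\begin{theorem}\label{main}
Let $2\le p\le q\le p+\alpha$, $f\in K_p$ and $g\in\tilde K_p$. Then every
bounded weak solution $u$ of \eqref{eq}--\eqref{structure} has a continuous
representative in $\Omega_T$. Moreover, there are $\beta\in(0,1)$ and $\gamma$,
depending only on the data, with the following property. Let
$Q_{R_0,R_0^2}(z_0)\Subset\Omega_T$ and $b_0=(M^{p-2}+a(z_0)M^{q-2})^{-1}$. Then
\begin{equation}\label{est1}
\essosc_{Q_{r,b_0r^q}(z_0)}u\le\gamma\Big(\frac rR\Big)^\beta
+\gamma\big(F_p(2R)+G_p(2R)+R\big)
\end{equation}
whenever $0<r\le R\le\min\{1,R_0\}$. In particular, with
$\alpha_1=\alpha_2=\beta/2$ and $\delta_1=\frac12\min\{R_0,R_0^{-1}\}$,
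\begin{equation}\label{est2}
\essosc_{Q_{r,b_0r^q}(z_0)}u\le\gamma\Big(\frac r{R_0}\Big)^{\alpha_1}
+\gamma\big(F_p(2r^{\alpha_2})+G_p(2r^{\alpha_2})+r^{\alpha_2}\big)
\qquad\text{for }0<r<\delta_1R_0.
\end{equation}
\end{theorem}

For $2<p<n$ and $p<q$, estimate \eqref{est2} is \cite[Theorem 2.4]{Li}. The case
$p=2$ is left open there.

\begin{remark}
The statement in \cite{Li} lists $b_0$ among the constants that depend only on
the data, but the value of $b_0$ in \cite[Section 6]{Li} contains the factor
$(1+\|a\|_\infty)^{-1}$. A dependence on the size of $a$ cannot be avoided. To
see this, take $a\equiv\Lambda\ge1$ and $f=0$ in \eqref{model}. Let $U\ge0$ be
the nondecreasing $C^1$ solution of
\[
\Lambda^{-1}(U')^{p-1}+(U')^{q-1}=U\quad\text{on }(-\infty,\tfrac12],
\qquad U(\tfrac12)=1.
\]
Then $U/2\le U'\le1$, so $U(0)\ge\frac12$ and $U(s)\le e^{s/2}$. For a unit
vector $\mathbf e$, the function $u=U(x\cdot\mathbf e+\Lambda(t-1))$ is a solution
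in $B_{1/4}\times(0,1+\frac1{4\Lambda})$, with data independent of $\Lambda$. Its
oscillation on $Q_{r,br^q}(0,1)$ is at least $\frac12-e^{-\Lambda br^q/2}$. For
fixed $r$ and $b$, this tends to $\frac12$ as $\Lambda\to\infty$.
\end{remark}

\section{A Caccioppoli inequality}

From now on the hypotheses of Theorem \ref{main} are in force. Put
$h(z,s)=s^{p-1}+a(z)s^{q-1}$ for $s\ge0$. Since $2\le p\le q$,
\begin{equation}\label{growth}
\Lambda h(z,s)\le h(z,\Lambda s)\le\Lambda^{q-1}h(z,s)\qquad\text{for }\Lambda\ge1.
\end{equation}
If $r\le1$ and $z\in Q_{r,r^2}(z_1)\cap\Omega_T$, then
\begin{equation}\label{freeze}
\gamma^{-1}h(z_1,s)\le h(z,s)\le\gamma h(z_1,s)\qquad\text{for }0\le s\le2M/r.
\end{equation}
Indeed, both $h(z,s)$ and $h(z_1,s)$ are at least $s^{p-1}$, and they differ by
at most $2[a]_\alpha r^\alpha(2M/r)^{q-p}s^{p-1}\le\gamma s^{p-1}$. This is our
only use of the condition $q\le p+\alpha$.

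The intrinsic cylinder with vertex $z_1=(x_1,t_1)$, amplitude $d$ and radius $r$ is
\[
Q(z_1;d,r)=Q_{r,\Theta}(z_1),\qquad
\Theta=\Theta(z_1;d,r)=\frac{dr}{h(z_1,d/r)}
=\frac{r^2}{(d/r)^{p-2}+a(z_1)(d/r)^{q-2}}.
\]
We call it \emph{admissible} if $0<r\le\min\{1,d\}$ and
$Q(z_1;d,r)\Subset\Omega_T$. In that case $\Theta\le r^2$. The last formula also
shows that
\begin{equation}\label{nest}
\Theta(z_1;d',r')\le(r'/r)^2\,\Theta(z_1;d,r)\qquad\text{if }d'/r'\ge d/r.
\end{equation}

We measure $f$ and $g$ together by
\[
\mu(x,r)=r\Big(\frac1{|B_r|}\int_{B_r(x)}(r|f|+g)\dd y\Big)^{\frac1{p-1}},\qquad
W(R)=\sup_{x\in\Omega,\ 0<r\le R}\ \sum_{j=0}^\infty\mu(x,2^{-j}r).
\]
The function $W$ is nondecreasing, and
\begin{equation}\label{doubling}
\mu(x,r)\le2^n\mu(x,s)\qquad\text{for }r\le s\le2r.
\end{equation}
By \eqref{doubling} and H\"older's inequality applied to $g$,
\begin{equation}\label{WFG}
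W(R)\le\gamma\sup_{x\in\Omega}\int_0^{2R}\mu(x,s)\frac{\dd s}s
\le\gamma\big(F_p(2R)+G_p(2R)\big).
\end{equation}

The \emph{intrinsic coordinates} of $Q(z_1;d,r)$ are $y=(x-x_1)/r$ and
$\tau=(t-t_1)/\Theta$. They map the cylinder onto $Q_{1,1}$. When we use them,
$D$ is the gradient in $y$. To the cylinder we also attach the function
\[
H(s)=\frac{h(z_1,sd/r)}{h(z_1,d/r)}.
\]
It is a convex combination of $s^{p-1}$ and $s^{q-1}$, so
\begin{equation}\label{H}
H(s)\le sH'(s)\le qH(s),\qquad H(s)\le s\ \text{ on }[0,1],\qquad
H(s)\ge s\ \text{ on }[1,\infty).
\end{equation}
Finally, we fix the exponent $m=(n+1)q$. A \emph{cutoff function} is a Lipschitz
function $\zeta\colon\overline{Q_{1,1}}\to[0,1]$ that vanishes for $|y|=1$ and
satisfies $|D\zeta|\le4$ and $|\partial_\tau\zeta|\le4$.

\begin{lemma}\label{cac}
Let $Q(z_1;d,r)$ be admissible, and let $\mu(x_1,r)\le\varepsilon d$ with
$\varepsilon\le1$. Let $v=(l\pm u)/d$, where $l\in\mathbb R$, and assume that
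$v\le2M/d$ in this cylinder. Let $\Phi\ge0$ be a convex, $C^1$ and piecewise
$C^2$ function on a compact interval containing the values of $v$. Suppose that
\begin{equation}\label{Phi}
|\Phi'(s)|\le\min\{1,\ N(s)\,s_+\Phi''(s)\}
\end{equation}
for a bounded Borel function $N\ge1$. Then, in intrinsic coordinates, for every
cutoff function $\zeta$ and all $-1\le\tau_1<\tau_2\le0$,
\begin{equation}\label{energy}
\begin{split}
\int_{B_1}\Phi(v)\zeta^m\dd y\Big|_{\tau_1}^{\tau_2}
&+\frac1\gamma\iint_{\{v>0\}}N(v)\Phi''(v)H(v)|Dv|\,\zeta^m\\
&\le\gamma\iint_{\{v>0\}}N(v)^q\Phi''(v)\,vH(v)\,\zeta^{m-q}
+\iint\Phi(v)\,\partial_\tau\zeta^m+\gamma\varepsilon,
\end{split}
\end{equation}
where the double integrals are taken within $B_1\times(\tau_1,\tau_2)$.
\end{lemma}

\begin{proof}
Let $h_1=h(z_1,d/r)$, and set $\hat A=\pm A/h_1$, $\hat f=\pm rf/h_1$,
$\hat g=g/h_1$ and $\hat h(s)=h(z,sd/r)/h_1$, where $z$ is the running point. In
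intrinsic coordinates,
\[
\partial_\tau v-\operatorname{div}\hat A=\hat f,\qquad
\hat A\cdot Dv\ge C_0\hat h(|Dv|)|Dv|,\qquad
|\hat A|\le C_1\hat h(|Dv|)+\hat g.
\]
Since $h_1\ge(d/r)^{p-1}$,
\begin{equation}\label{small}
\int_{B_1}(|\hat f|+\hat g)\dd y\le|B_1|\big(\mu(x_1,r)/d\big)^{p-1}
\le|B_1|\,\varepsilon.
\end{equation}
We test with $\Phi'(v)\zeta^m$. The usual Steklov averaging applies, because
this function is bounded, $\Phi'$ is Lipschitz, $Dv\in L^q$,
$\hat A\in L^{q/(q-1)}$ and $\hat f\in L^1$. We obtain
\[
\int_{B_1}\Phi(v)\zeta^m\dd y\Big|_{\tau_1}^{\tau_2}
+\iint\hat A\cdot D\big(\Phi'(v)\zeta^m\big)
=\iint\Phi(v)\,\partial_\tau\zeta^m+\iint\hat f\,\Phi'(v)\zeta^m.
\]
The integrand containing $\hat A$ vanishes a.e.\ where $v\le0$ or $\zeta=0$. At
the other points put $N=N(v)$, $\sigma=|Dv|$ and $s=\kappa Nv/\zeta$, where
$\kappa=1+4mC_1/C_0$. By \eqref{Phi},
\[
\hat A\cdot D\big(\Phi'(v)\zeta^m\big)
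\ge C_0\Phi''(v)\zeta^m\,\hat h(\sigma)(\sigma-s)-4m\hat g.
\]
The monotonicity of $\hat h$ and \eqref{growth} give
\[
\hat h(\sigma)(\sigma-s)\ge\hat h(s)(\sigma-s)
\ge N\hat h(v)\sigma-(\kappa N/\zeta)^q\,v\hat h(v).
\]
As $0<vd/r\le2M/r$, we have $\gamma^{-1}H(v)\le\hat h(v)\le\gamma H(v)$ by
\eqref{freeze}. Together with \eqref{small}, this proves \eqref{energy}.
\end{proof}

\section{A De Giorgi-type lemma}

This section turns information in measure into a pointwise bound. It is the
only place where the summability of $\mu$ over the scales is needed.

\begin{lemma}\label{degiorgi}
There is $\nu\in(0,1)$, depending only on the data, with the following property.
Let $Q=Q(z_1;k,r)$ be admissible, with $k\le M/4$. Let $w=l\pm u$ be nonnegative
in $Q$, and let $x_1$ be a Lebesgue point of $w(\cdot,t_1)$. If
\[
|Q\cap\{w<4k\}|\le\nu|Q|\qquad\text{and}\qquad W(r)\le\nu k,
\]
then $w(x_1,t_1)\ge k$.
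\end{lemma}

\begin{proof}
The numbers $\chi\in(0,1)$ and $\nu\le\chi/2$ will be fixed in Step 3. No
constant $\gamma$ depends on them.

\smallskip
Step 1: \emph{The levels.} Let $r_j=2^{-j}r$, $d_0=k$, $l_0=4k$ and
\[
d_{j+1}=\frac{d_j}2+\frac{\mu(x_1,r_{j+1})}\chi,\qquad l_{j+1}=l_j-d_j.
\]
Then $\sum_jd_j\le2k+2W(r)/\chi\le3k$, so $l_j\ge k$ for every $j$. The
definition and \eqref{doubling} also give
\[
\mu(x_1,r_j)\le\chi d_j,\qquad \tfrac12d_j\le d_{j+1}\le(\tfrac12+2^n)d_j
\qquad(j\ge0).
\]
Thus $d_j/r_j\le d_{j+1}/r_{j+1}\le\gamma d_j/r_j$. Let $Q_j=Q(z_1;d_j,r_j)$,
and let $H_j$ be the function attached to $Q_j$. By \eqref{nest}, in the
intrinsic coordinates of $Q_j$ the cylinder $Q_{j+1}$ lies in $Q_{1/2,1/4}$. In
particular, every $Q_j$ is admissible. By \eqref{growth},
\begin{equation}\label{compare}
|Q_j|\le\gamma|Q_{j+1}|,\qquad H_{j+1}\le\gamma H_j.
\end{equation}
We set
\[
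v_j=1+\frac{l_j-w}{d_j},\qquad
Y_j=\frac1{|Q_j|}\iint_{Q_j\cap\{v_j>1\}}H_j(v_j)\,v_j^{1/n}\dd x\dd t.
\]
Note that $d_jv_j\le7k\le2M$ in $Q$.

\smallskip
Step 2: \emph{The recursion.} We work in the intrinsic coordinates of $Q_j$ and
write $v=v_j$, $H=H_j$. Let $\lambda=\frac1{n(q-1)}$. For $s\le1$ put $\Phi(s)=0$
and $N(s)=1$, and for $s>1$ put
\[
\Phi(s)=\int_1^s(1-\sigma^{-\lambda})\dd\sigma,\qquad N(s)=s^\lambda/\lambda.
\]
For $s>1$ we have $N(s)s\Phi''(s)=1$, so \eqref{Phi} holds. We also have
$N(s)^{q-1}=\lambda^{1-q}s^{1/n}$ and $\Phi(s)\le s\le H(s)$. Apply Lemma
\ref{cac} with $\varepsilon=\chi$, $\tau_1=-1$, and a cutoff function that
vanishes at $\tau=-1$ and equals $1$ on $Q_{1/2,1/4}$. The right-hand side of
\eqref{energy} is at most $\gamma(Y_j+\chi)$.

Let $\Psi=H(\max\{v,1\})-1$. On $\{v>1\}$ we have $\Psi\le H(v)$ and, by
\eqref{H},
\[
|D\Psi|\le qH(v)|Dv|/v=qN(v)\Phi''(v)H(v)|Dv|.
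\]
Hence
\begin{equation}\label{E}
\sup_{-1/4\le\tau\le0}\int_{B_{1/2}}\Phi(v)\dd y
+\iint_{Q_{1/2,1/4}}\big(\Psi+|D\Psi|\big)\le\gamma(Y_j+\chi).
\end{equation}
Since $v_{j+1}-1=(v-2)d_j/d_{j+1}$, the sets $\{v_{j+1}>1\}$ and $\{v>2\}$
coincide. On this set,
\[
v_{j+1}\le2v,\qquad H(v)\le2\Psi,\qquad v\le\gamma\Phi(v).
\]
We now use \eqref{compare}, H\"older's inequality, and the Sobolev inequality
$\|\Psi\|_{L^{n/(n-1)}(B_{1/2})}\le\gamma\|\Psi\|_{W^{1,1}(B_{1/2})}$ on time
slices. With \eqref{E}, they yield
\[
Y_{j+1}\le\gamma\iint_{Q_{1/2,1/4}}\Psi\,\Phi(v)^{1/n}
\le\gamma\int_{-1/4}^0\|\Psi\|_{W^{1,1}(B_{1/2})}
\|\Phi(v)\|_{L^1(B_{1/2})}^{1/n}\dd\tau
\le\gamma_1(Y_j+\chi)^{1+1/n}.
\]
Furthermore, $w<k$ implies $v>2$, because $l_{j+1}\ge k$. So \eqref{E} at
$\tau=0$ gives
\begin{equation}\label{top}
|B_{r_{j+1}}(x_1)\cap\{w(\cdot,t_1)<k\}|\le\gamma_2(Y_j+\chi)\,|B_{r_{j+1}}|.
\end{equation}
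Here $\gamma_1$ and $\gamma_2$ depend only on the data.

\smallskip
Step 3: \emph{Choice of the constants.} Fix $\chi$ so small that
$\gamma_1(2\chi)^{1+1/n}\le\chi$ and $2\gamma_2\chi\le\frac12$. Since $v_0\le5$
and $\{v_0>1\}=\{w<4k\}$, we have $Y_0\le5^q\nu$. We take $\nu=5^{-q}\chi$. By
induction, $Y_j\le\chi$ for every $j$. By \eqref{top}, the set
$\{w(\cdot,t_1)<k\}$ does not have density one at $x_1$. As $x_1$ is a Lebesgue
point, it follows that $w(x_1,t_1)\ge k$.
\end{proof}

\section{The alternative on a time slice}

We next verify the measure condition of Lemma \ref{degiorgi} for one of the two
signs, and deduce a reduction of the oscillation.

\begin{lemma}\label{slice}
For every $\delta\in(0,\frac18]$ there is
$\xi=\xi(\mathrm{data},\delta)\in(0,\frac14)$ with the following property. Let
$0<\omega\le M$ and $d=\xi\omega$. Let $Q=Q(z_0;d,R)$ be admissible, with height
$\Theta$, and assume that
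\[
\essosc_Qu\le\omega,\qquad W(R)\le\delta^{n+1}d.
\]
Then one of the functions $w_1=u-\essinf_Qu$ and $w_2=\omega-w_1$, which we call
$w$, satisfies
\begin{equation}\label{measure}
|B_{R/4}(x_0)\cap\{w(\cdot,t)<d/2\}|\le\gamma\delta^{n+1}R^n
\qquad\text{for all }t\in[t_0-2\delta\Theta,t_0].
\end{equation}
The constant $\gamma$ is independent of $\delta$.
\end{lemma}

\begin{proof}
In $Q$ we have $0\le w_1,w_2\le\omega$. We work in the intrinsic coordinates of
$Q$ and apply Lemma \ref{cac} twice, with $\varepsilon=\delta^{n+1}$ and with
cutoff functions independent of $\tau$.

\smallskip
Step 1: \emph{Choice of the slice.} Let $v=1+w_1/d$, so that
$1\le v\le1+1/\xi\le2M/d$. Put $L=\ln(1+1/\xi)>1$ and
\[
\Phi(s)=\int_s^{1+1/\xi}\frac{\dd\sigma}{H(\sigma)},\qquad1\le s\le1+1/\xi.
\]
By \eqref{H}, we have $0\le\Phi\le L$, $|\Phi'|=1/H\le1$ and
$1\le s\Phi''(s)H(s)\le q$. So \eqref{Phi} holds for every constant $N\ge1$, and
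we choose $N=L^{1/q}$. With $\zeta=1$ on $B_{1/2}$, inequality \eqref{energy}
gives
\[
L^{1/q}\int_{-1}^0\int_{B_{1/2}}|D\ln v|\dd y\dd\tau\le\gamma L.
\]
By Poincar\'e's inequality, there are $\tau_*\in(-3\delta,-2\delta)$ and
$c\in\mathbb R$ such that
\[
\int_{B_{1/2}}|\ln v(y,\tau_*)-c|\dd y\le\gamma\delta^{-1}L^{1-1/q}.
\]
Let $E_i=B_{1/2}\cap\{w_i(\cdot,\tau_*)<d\}$. Then $v(\cdot,\tau_*)<2$ on $E_1$
and $v(\cdot,\tau_*)>1/\xi$ on $E_2$. Whatever the value of $c$, the last
integrand is at least $\frac12\ln\frac1{2\xi}$ throughout one of these two sets.
Therefore
\[
\min\{|E_1|,|E_2|\}\le\frac\gamma\delta\,
\frac{(\ln(1+1/\xi))^{1-1/q}}{\ln(1/(2\xi))}.
\]
The right-hand side tends to zero with $\xi$. We fix $\xi$ so that it is at most
$\delta^{n+1}$, and we let $w=w_i$ for an index $i$ with $|E_i|\le\delta^{n+1}$.

\smallskip
Step 2: \emph{Propagation in time.} Now let $v=1-w/d\le1$,
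$\Phi(s)=\frac12s_+^2$ and $N=1$. Take $\zeta=1$ on $B_{1/4}$ and $\zeta=0$
outside $B_{1/2}$, and put
\[
X=\sup_{\tau_*\le\tau\le0}\int_{B_1}v_+^2\zeta^m\dd y.
\]
At $\tau=\tau_*$ the integral is at most $|E_i|\le\delta^{n+1}$. Since $v_+\le1$
and $m-q=\frac n{n+1}m$,
\[
v_+H(v_+)\zeta^{m-q}\le v_+^2\zeta^{m-q}\le\big(v_+^2\zeta^m\big)^{\frac n{n+1}}.
\]
The interval $(\tau_*,0)$ has length less than $3\delta$. Hence \eqref{energy}
with $\tau_1=\tau_*$ and H\"older's inequality give
\[
X\le\gamma\delta^{n+1}+\gamma\delta X^{\frac n{n+1}}.
\]
By Young's inequality, $X\le\gamma\delta^{n+1}$. This implies \eqref{measure},
because $v>\frac12$ where $w<d/2$.
\end{proof}

\begin{proposition}\label{reduction}
There are $\delta\in(0,\frac18]$, $\xi\in(0,\frac14)$ and $\Gamma\ge1/\xi$,
depending only on the data, such that the following holds with $\eta=1-\xi/8$. If
$Q(z_0;\xi\omega,R)$ is admissible and $\Gamma W(R)\le\omega\le M$, then
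\[
\essosc_{Q(z_0;\xi\omega,R)}u\le\omega\qquad\Longrightarrow\qquad
\essosc_{Q(z_0;\xi\eta\omega,\delta R)}u\le\eta\omega.
\]
\end{proposition}

\begin{proof}
Let $\nu$ be as in Lemma \ref{degiorgi}. For $\delta$ still to be chosen, take
$\xi$ from Lemma \ref{slice} and put
$\Gamma=\xi^{-1}\max\{\delta^{-n-1},8/\nu\}$. Then Lemma \ref{slice} applies. We
keep its notation $d$, $\Theta$, $w$, and set $k=d/8\le M/4$.

Let $z_1\in Q(z_0;\eta d,\delta R)$ and $Q'=Q(z_1;k,\delta R)$. Since
$\delta\le\frac18<\eta$, we obtain from \eqref{nest} and \eqref{freeze} that
\[
t_0-t_1\le\delta^2\Theta,\qquad
\Theta(z_1;k,\delta R)\le\delta^2\Theta(z_1;d,R)\le\gamma\delta^2\Theta.
\]
If $\gamma\delta\le1$, then $Q'\subset B_{R/4}(x_0)\times(t_0-2\delta\Theta,t_0)$.
As $\delta R\le k$, the cylinder $Q'$ is admissible. Its radius is $\delta R$, so
integrating \eqref{measure} in time gives
\[
|Q'\cap\{w<4k\}|\le\gamma\delta|Q'|.
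\]
These constants $\gamma$ do not depend on $\delta$, and we fix $\delta$ so that
$\gamma\delta\le\nu$ for both of them. Since also
$W(\delta R)\le\omega/\Gamma\le\nu k$, Lemma \ref{degiorgi} shows that
$w(x_1,t_1)\ge k$ whenever $x_1$ is a Lebesgue point of $w(\cdot,t_1)$. By
Fubini's theorem, $\xi\omega/8\le w\le\omega$ a.e.\ in $Q(z_0;\eta d,\delta R)$.
Finally, $u$ and $w$ have the same oscillation.
\end{proof}

\section{Proof of the main result}

Let $0<r\le R\le\min\{1,R_0\}$. Take $\delta,\xi,\eta,\Gamma$ from Proposition
\ref{reduction}, and put
\[
\omega_*=\Gamma\big(W(R)+R\big),\qquad\beta=\frac{\ln\eta}{\ln\delta}\in(0,1).
\]
In view of \eqref{WFG}, estimate \eqref{est1} will follow from
\begin{equation}\label{final}
\essosc_{Q_{r,b_0r^q}(z_0)}u
\le\max\Big\{M\Big(\frac r{\delta R}\Big)^\beta,\ \omega_*\Big\}.
\end{equation}
This is trivial if $\omega_*\ge M$, since $b_0\le1$ and
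$\essosc_{\Omega_T}u\le M$. So let $\omega_*<M$. Then $R\le\xi M$, and by
\eqref{nest} the cylinders
\[
Q_i=Q(z_0;\xi\eta^iM,\delta^iR),\qquad i=0,1,2,\dots,
\]
are nested, contained in $Q_{R,R^2}(z_0)$, and admissible. We claim that
\[
\essosc_{Q_i}u\le\max\{\eta^iM,\omega_*\}\qquad\text{for all }i.
\]
This holds for $i=0$. If $\eta^iM\ge\omega_*$, the step from $i$ to $i+1$ is
Proposition \ref{reduction} with $\omega=\eta^iM$ and radius $\delta^iR$.
Otherwise it follows from $Q_{i+1}\subset Q_i$.

Choose $i$ with $\delta^{i+1}R<r\le\delta^iR$. Since $\xi\eta^iM\le M$ and
$\delta^iR\le1$, the height of $Q_i$ is at least $b_0(\delta^iR)^q$. Thus
$Q_{r,b_0r^q}(z_0)\subset Q_i$. As
$\eta^i=\delta^{i\beta}\le(r/(\delta R))^\beta$, this proves \eqref{final}, and
hence \eqref{est1}.

If $r<\delta_1R_0$, then $r\le\sqrt r\le\min\{1,R_0\}$. Taking $R=\sqrt r$ in
\eqref{est1} and using $\sqrt r\le r^{\beta/2}$, we obtain \eqref{est2}.

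For $z_0$ in a compact subset of $\Omega_T$, we may use a single $R_0$ and a
single positive lower bound $b$ for $b_0$. The cylinder
$Q_{r,br^q}(x,t+\frac12br^q)$ is a neighbourhood of $(x,t)$. By \eqref{est2} and
the Kato conditions, the essential oscillation of $u$ on it tends to zero with
$r$. Hence $u$ agrees a.e.\ with a continuous function, and Theorem \ref{main}
is proved.\qed

\medskip
The same argument gives the variant \cite[Theorem 6.1]{Li} at points where $a$
is positive.

\begin{theorem}
Let $2\le p\le q\le p+\alpha$, $f\in K_q$ and $g\in\tilde K_q$, and let $u$ be a
bounded weak solution of \eqref{eq}--\eqref{structure}. Suppose that
$Q_{R_0,R_0^2}(z_0)\Subset\Omega_T$, $a_0=a(z_0)>0$ and
$4[a]_\alpha R_0^\alpha\le a_0$. Then \eqref{est1} and \eqref{est2} hold with
$a_0^{-1/(q-1)}F_q$ and $a_0^{-1/(q-1)}G_q$ in place of $F_p$ and $G_p$.
\end{theorem}

\begin{proof}
Every vertex $z_1$ used above lies in the closure of $Q_{R_0,R_0^2}(z_0)$, so
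$h(z_1,s)\ge\frac12a_0s^{q-1}$. Replace $\mu$ by
\[
\mu(x,r)=r\Big(\frac2{a_0|B_r|}\int_{B_r(x)}(r|f|+g)\dd y\Big)^{\frac1{q-1}}.
\]
The definition of $\mu$ entered only through \eqref{doubling}, \eqref{WFG} and
\eqref{small}. The first is unchanged, the second holds with the new potentials,
and the third holds with the exponent $q-1$.
\end{proof}

\end{document}
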